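\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fn}{\mathfrak n}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TW}{F_{\mathrm{TW}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Arctic curves of the five-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the five-vertex model with scalar-product boundary conditions, for
arbitrary positive weights and arbitrary aspect ratios. We determine the
boundaries of its empty, vertical, horizontal and anti-ferroelectric frozen
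regions, and prove Tracy--Widom fluctuations on all curved portions of these
boundaries. In some regimes the arctic curve also contains straight segments.
The known arctic curve of the four-vertex model is a limiting case of our
formulas. The proof expresses the height at any point through a Schur measure
whose parameters are the eigenvalues of a random matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fixed boundary conditions can force a lattice model to freeze outside a
deterministic curve. For lozenge tilings of a hexagon this arctic curve is an
ellipse \cite{CLP}, and its fluctuations obey the Tracy--Widom law
\cite{TW,BKMM}. Much less is known away from free fermions. The Tangent Method
\cite{CS} predicts many arctic curves. It was justified for the ice model in
\cite{A}, and Liao and Zhang \cite{LZ} recently obtained the outer arcs and
their Airy fluctuations for a range of weights of the domain-wall six-vertex
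model. They list the five-vertex model among the possible extensions.

Burenev, Colomo, Maroncelli and Pronko \cite{BCMP} found the arctic curve of
the four-vertex model with scalar-product boundary conditions, together with
its Tracy--Widom fluctuations. Their proof uses a bijection with lozenge
tilings, which also gives the limit shape \cite{KP}. The four-vertex model is
an endpoint of the one-parameter family of five-vertex models, for which no
such weight-preserving reduction is known. For this family, limit shapes on
symmetric hexagons were constructed from the variational principle in
\cite{dGKW,KP}. Results of that kind concern the height function on the
macroscopic scale, and do not locate the extreme paths or give their
fluctuations. The free energy was computed in \cite{BP,CMP}, and determinant
formulas for more general boundary conditions were found in \cite{dGKWZ}.
Boundary correlation functions were evaluated in \cite{CMMOP} in preparation
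for the Tangent Method, the arctic curve being left for future work.

Here we extend the theorem of \cite{BCMP} to the whole five-vertex family. We
do not use the Tangent Method or the variational principle. We show instead
that the height at any given point is distributed as a part of a random
partition, whose law is an average of Schur measures. Their parameters are the
eigenvalues of a compressed random projection. The arcs of the arctic curve
correspond to gaps in the spectrum of this matrix, and the straight segments
to outliers.

\subsection{The model}
On the lattice $[1,L]\times[1,M]$ consider $N$ vertex-disjoint up-right
paths. The $k$th path enters from below at $(k,1)$ and exits upward at
$(L-N+k,M)$. Empty, vertical and horizontal vertices have weights
$w_1,w_3,w_4$, and the two turns have weights $w_5,w_6$. The number of maximal
horizontal runs determines the number of vertices of each type, so the
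probability of a configuration is proportional to
\begin{equation}
 q^{-\#\{\text{horizontal runs}\}},\qquad q=\frac{w_3w_4}{w_5w_6}.
\end{equation}
The parameter $q$ is called $x$ in \cite{CMMOP}. The four-vertex model is the
limit $q\to0$. The value $q=1$ is the classical case of lozenge tilings, and we
assume $q>0$, $q\neq1$.

In the scaling limit $\ell\to\infty$,
\[
 L=\mathcal L\ell+O(1),\quad M=\mathcal M\ell+O(1),\quad N=\cN\ell+O(1),
\]
where $\cN$, $a=\mathcal L-\cN$ and $b=\mathcal M-\cN$ are positive. We put
$\cS=\cN+a+b$. If $a=b$ we take $M\ge L$, as in \cite{BCMP}.

\subsection{Statement of the problem}
Let $A=L-N-1$ and $B=M-N+1$. Translate the $k$th path by $(-k,k-N-1)$ and
discard its forced vertical steps. We get $N$ weakly ordered paths from
$(0,0)$ to $(A+1,B-1)$. For $0\le i\le A$ and $1\le j<B$, let $G(i,j)$ be the
number of them that pass below the cell $(i,j):=[i,i+1]\times[j-1,j]$. This
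height function decreases with $i$ and increases with $j$. The point
$(s\ell,t\ell)$ of a translated path with $g\ell$ paths below it has rescaled
position
\begin{equation}\label{eq:position}
 (s+\cN-g,\;t+g)
\end{equation}
in the original lattice. The frozen regions are delimited by the following
quantities.
\begin{itemize}
\item[(a)] The height $H(i)$ at which the leftmost path crosses column $i$
bounds the empty region. One has $H(i)<j$ if and only if $G(i,j)=N$.
\item[(b)] Exactly $N-G(0,j)$ paths begin with $j$ vertical steps. They form
the vertical region.
\item[(c)] Exactly $G(i,1)$ paths begin with $i+1$ horizontal steps. They form
the horizontal region.
\item[(d)] The paths numbered from $G(i,i)+1$ to $G(i,i+1)$, counting from
below, are those that use the edge from $(i,i)$ to $(i+1,i)$. Paths that do so
for consecutive $i$ zigzag, and form the anti-ferroelectric region.
\end{itemize}
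The model is invariant under rotation by $\pi$, which gives a second region of
each kind. Our problem is to find the asymptotics of these quantities.

\subsection{Main result}
Define
\begin{equation}\label{eq:gamma}
 \gamma=\max\Big\{0,\ \min_{\eta\ge0}\big[\cS\sqrt{1+\eta^2}-|a-b|\eta
 -\cN\sqrt{q+\eta^2}\,\big]\Big\},\qquad c=\frac{\gamma^2}4 .
\end{equation}
The minimum decreases with $q$ and is positive for $q\le1$. Thus $\gamma=0$
exactly for $q\ge q_c$, where $q_c>1$. We also put $q_0=(\cN/\cS)^2$, and
refer to $a=b$, $q\le q_0$ as the \emph{special square case}. Let
\[
 U=\frac{\xi}{\xi+q},\qquad V=\frac{\xi}{\xi+1},\qquad W=1-V.
\]
The spectral curve
\begin{equation}\label{eq:curve}
 (Y+aU)(Y-\cN-bW)+cUW=0
\end{equation}
has the solutions
\begin{equation}
 Y_\pm=\tfrac12\big(\cN+bW-aU\pm\sqrt{\cD}\big),\qquad
 \cD=(\cN+aU+bW)^2-\gamma^2UW .
\end{equation}
Let $I$ be the open interval with endpoints $-1$ and $-q$. We shall see that
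$\cD\ge0$ for real $\xi$, and that $\cD$ has a zero in $I$. Let $\xi_0$ be the
zero nearest to $-q$. Put $Y_\circ=Y_-$ on the part of $I$ to the left of
$\xi_0$, and $Y_\circ=Y_+$ elsewhere. Finally, for $\bullet\in\{+,-,\circ\}$,
let
\begin{equation}
 \Psi_\bullet(\xi;s,t)=sU-tW+Y_\bullet .
\end{equation}

\begin{theorem}\label{thm}
Let $i=s\ell+O(1)$ and $j=t\ell+O(1)$, with $0<s<a$ and $0<t<b$. The following
limits hold in probability.
\begin{itemize}
\item[(a)] $\displaystyle H(i)/\ell\to t_*(s):=\inf_{\xi>0}\,(1+\xi)(sU+Y_+-\cN)$.
\item[(b)] $\displaystyle G(0,j)/\ell\to\inf_{\xi<-1}\Psi_\circ(\xi;0,t)$.
\item[(c)] $\displaystyle G(i,1)/\ell\to\sup_{-\min(1,q)<\xi<0}\Psi_-(\xi;s,0)$.
\item[(d)] Let $q<1$ and $s_*=\sup_I\,[-Y_\circ'/(U'+V')]$. Then
$0<s_*\le\min(a,b)$. For $s<s_*$, the function $\Psi_\circ(\xi;s,s)$ has
exactly one local minimum and one local maximum in $I$, and $G(i,i)/\ell$ and
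$G(i,i+1)/\ell$ tend to these two values, respectively. Their difference
vanishes as $s\uparrow s_*$.
\end{itemize}
Suppose that one of these extrema is attained at a point $\xi_c$ of the open
interval, where the function is analytic. Let $\Psi$ be the function in
question, with $\Psi=\Psi_+(\cdot\,;s,t_*(s))$ in case (a). Then
$\sigma=|\tfrac12\xi_c^2\Psi''(\xi_c)|^{1/3}$ is positive, and
\begin{equation}\label{eq:TW}
 \frac{H(i)-\ell t_*(s)}{(1+\xi_c)\sigma\ell^{1/3}}\quad\text{in case (a)},
 \qquad
 \pm\frac{G-\ell\,\Psi(\xi_c)}{\sigma\ell^{1/3}}\quad\text{in cases (b)--(d)},
\end{equation}
converge in law to the GUE Tracy--Widom distribution $\TW$. The sign is $+$ at
a minimum and $-$ at a maximum.
\end{theorem}

Through \eqref{eq:position} and the rotation, these formulas give the arctic
curve. We add some comments.

First, the arcs (a), (b), (c) end at the contact points
\begin{equation}\label{eq:contact}
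 s=s_1:=\frac{c}{\cN+b},\qquad t=t_1:=b-\frac{c}{\cN+a},\qquad s=a-s_1,
\end{equation}
respectively. Beyond them the limits are $b$, $\cN$ and $0$. In particular the
empty regions are absent for $q\ge q_c$.

Second, before the contact points, \eqref{eq:TW} applies unless the extremum
sits at a corner of $\Psi$ or at the endpoint $\xi=-1$. The limit is then
affine in $s$ or $t$, so the arc is straight. This happens in (c) for $q>1$
and small $s$, in (b) for $q>q_c$ and $t$ near $b$, and in (d) for $a=b$,
$q<q_0$ and $s$ near $s_*$. We do not determine the fluctuations on these
segments, nor joint laws at several points.

Third, let $q\to0$ with $a<b$. Then $U\to1$ and $c\to a\mathcal M$, and
\eqref{eq:curve} becomes the conic
\[
 W=\frac{u(\mathcal L-u)}{a\mathcal M-bu},\qquad
 Y=\frac{\cN a(\mathcal M-u)}{a\mathcal M-bu}.
\]
The lines whose envelope is taken in (a) become the tangent lines to the arc
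$\Gamma_1$ of \cite{BCMP}. The local maximum in (d) gives the rotated arc
$\Gamma_2$.

In Sec.~\ref{sec:prop} we derive the representation by Schur measures.
Sec.~\ref{sec:curve} describes the spectral curve, and Sec.~\ref{sec:env}
relates it to the random parameters. The theorem is proved in
Sec.~\ref{sec:proof}. Three technical proofs are given in the Appendices. We
write `whp' for `with probability tending to one', and $K,\kappa$ for positive
constants.

\section{Some properties of the model}\label{sec:prop}

\subsection{Last passage times}
Set $G(A+1,\cdot)=G(\cdot,0)=0$ and
\[
 d_{ij}=G(i,j)-\max\{G(i+1,j),G(i,j-1)\}.
\]
This is the number of paths that turn from east to north at the south-east
corner of the cell $(i,j)$. The map $G\mapsto d$ is a bijection onto the arrays
of non-negative integers in which every chain of cells going north and west
has weight at most $N$, see \cite[Thm.~2.2]{Y}. The height $G(i,j)$ is the
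largest weight of a chain among the cells with $i'\ge i$, $j'\le j$.

A horizontal run ends either with such a turn or at the endpoint of its path.
The second case occurs for $N-\sum_jd_{Aj}$ paths. Hence the weight of $d$ is
proportional to $\prod_{i<A}\prod_jq^{-d_{ij}}$.

\subsection{The law of the height}
Write $\mathbb C^{A+B}=\cH_1\oplus\cH_2$, with dimensions $A$ and $B$ and
projections $P_1,P_2$, and put $D=q^{-1}P_1+P_2$. Let $\Pi=\Pi_1+\Pi_2$, where
$\Pi_1\le P_1$ and $\Pi_2\le P_2$ are projections of ranks $i$ and $j$. Denote
by $\lambda$ the rectangular partition $(N^{B-1})$.

\begin{proposition}\label{prop:law}
$N-G(i,j)$ is distributed as the part $\nu_j$ of a random partition with law
\begin{equation}\label{eq:law}
 \PP(\nu)=s_\nu(D|_{\Pi})\,s_{\lambda/\nu}(D|_{\Pi^\perp})\big/s_\lambda(D).
\end{equation}
\end{proposition}

\begin{proof}
Fix an up-right path $\pi$ from $(0,0)$ to $(A+1,B-1)$ through the vertex
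$(i,j)$. It cuts the array $d$ into two Ferrers shapes. For a vertex $v$ of
$\pi$, let $\alpha(v)$ and $\beta(v)$ be the RSK shapes of the rectangles to
the south-east and north-west of $v$.

We use the growth diagram theorem \cite[Sec.~4]{K}. It says that the fillings
of the south-east shape correspond bijectively to the sequences $\alpha$ from
$\emptyset$ to $\emptyset$ that gain a horizontal strip at each vertical step
and lose one at each horizontal step. The size of a lost strip is the
corresponding column sum, and $\alpha_1(v)$ is the largest weight of a chain in
the rectangle. The same holds for $\beta$, with gains and losses exchanged.

Every maximal chain crosses $\pi$ through one edge. So the constraint on $d$
says that $\alpha_1(v)+\beta_1(v')\le N$ for each horizontal step $v\to v'$,
and $\alpha_1(v')+\beta_1(v)\le N$ for each vertical step. Put
\[
 \mu_k(v)=\beta'_k(v)-\alpha'_{N+1-k}(v),\qquad k=1,\dots,N.
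\]
This is the decreasing integer sequence with positive part $\beta'$ and
negative part $\alpha'$. The constraint holds exactly when no entry jumps
between a negative and a positive value in one step. We thus have a bijection
with the sequences $\mu$ from $0$ to $0$ whose entries increase by $0$ or $1$
at horizontal steps and decrease by $0$ or $1$ at vertical steps.

Add the ordinate of $v$ to all entries of $\mu(v)$, and transpose. The
resulting partitions $\nu(v)$ grow by horizontal strips from $\emptyset$ to
$\lambda$. A horizontal step adds as many boxes as the sum of that column of
$d$. So $A$ of the steps carry the weight $q^{-1}$ per box, and the other $B$
carry the weight $1$. This gives \eqref{eq:law} at $v=(i,j)$. There
$\nu_j=\#\{k:\mu_k\ge0\}=N-\alpha_1=N-G(i,j)$.
\end{proof}

A related hidden Schur structure was found for Grothendieck measures in
\cite{GP}.

\subsection{A Schur measure in a random environment}
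Let $X$ be a complex $(A+B)\times(B-1)$ matrix with density proportional to
$\det(X^*X)^N\exp(-\Tr X^*D^{-1}X)$. Let $E$ be the orthogonal projection on
its range. Let $C$ be the restriction of $\Pi E\Pi$ to $\ran\Pi$, with
eigenvalues $p_1,\dots,p_{i+j}\in[0,1]$.

\begin{proposition}\label{prop:mix}
The law \eqref{eq:law} is the expectation of the Schur measure
\begin{equation}\label{eq:schur}
 \PP(\nu\,|\,p)=s_{\nu'}(1^N)\,s_\nu\Big(\frac{p}{1-p}\Big)\prod_k(1-p_k)^N,
\end{equation}
extended by continuity to $p_k=1$.
\end{proposition}

\begin{proof}
Let $X_0$ be standard Gaussian. By Schur's lemma, the average of $X_0X_0^*$ in
the representation $\lambda$ is scalar. Hence
$\EE\det(X_0^*ZX_0)^N=\EE s_\lambda(ZX_0X_0^*)$ is a constant times
$s_\lambda(Z)$. Take $u\in GL(\ran\Pi)$, extended by the identity. Since
$\det(X^*uX)/\det(X^*X)=\det(1-C+uC)$, we get
\[
 \EE\det(1-C+uC)^N=s_\lambda(uD)/s_\lambda(D).
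\]
Expand the left side by the dual Cauchy identity and the right side by the
branching rule. Equate the components along the matrix coefficients of the
representation $\nu$, and put $u=1$.
\end{proof}

This is an average over coherent states, in the spirit of the colour--flavour
transformation, see \cite{FK}.

Place particles at the sites $\nu'_k+N-k$, $k\le N$, and holes at the sites
$N-\nu_k+k-1$, $k\le i+j$. Together they fill $\{0,\dots,N+i+j-1\}$. By
Prop.~\ref{prop:law},
\begin{equation}\label{eq:hole}
 G(i,j)+j-1\ \text{ is distributed as the position of the $j$th lowest hole.}
\end{equation}
Introduce
\[
 F(z)=(z-1)^N\prod_k(1-p_k+p_kz),\qquad
 \fn_\ell(z)=\frac{zF'(z)}{\ell F(z)} .
\]

\begin{proposition}\label{prop:edge}
Consider \eqref{eq:schur} with deterministic $p$. Let $z_\ell$ be real, with a
limit in $(-\infty,0)\cup(1,\infty)$, and at a distance at least $\kappa$ from
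the zeros of $F$. For $z_\ell<0$, let $\#(m)$ be the number of holes at sites
less than $m$, and let $k$ be the number of zeros in $(z_\ell,0]$. For
$z_\ell>1$, let $\#(m)$ count particles instead, and let $k=N$.
\begin{itemize}
\item[(i)] Suppose $\fn_\ell'(z_\ell)=0$ and
$\frac12z_\ell^2\fn_\ell''(z_\ell)\to\pm\sigma^3\ne0$. If
$m=\ell\fn_\ell(z_\ell)\pm(r+o(1))\sigma\ell^{1/3}$, then
$\PP\big(\pm(\#(m)-k)\ge0\big)\to\TW(r)$.
\item[(ii)] Suppose $z_\ell<0$, $z_\ell\fn_\ell'(z_\ell)\ge\kappa$ and
$m=\ell\fn_\ell(z_\ell)$. Then $\#(m)=k$ whp.
\end{itemize}
\end{proposition}

The proof is in App.~\ref{app:edge}. For the outermost particle, results of
this type go back to \cite{GTW}.

\section{The spectral curve}\label{sec:curve}

For $0\le s\le a$ and $0\le t\le b$, put
$n_\bullet(\xi)=t+\Psi_\bullet=sU+tV+Y_\bullet$ and
\[
 Q_n(\xi)=(n-n_+(\xi))(n-n_-(\xi)).
\]
This is the left side of \eqref{eq:curve} at $Y=n-sU-tV$. In particular
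\begin{equation}\label{eq:ends}
 Q_n(0)=n(n-\cN-b),\qquad Q_n(\infty)=(n-s-t+a)(n-s-t-\cN).
\end{equation}
By \emph{the roots} we mean the four roots, on the Riemann sphere, of the
quartic $(\xi+q)^2(\xi+1)^2Q_n(\xi)$. One root is fixed at $-q$ if $s=0$, and
one is fixed at $-1$ if $t=0$.

Let $J$ be the complement of $\bar I$ in the real projective line. We orient it
from the right end of $I$, through $0$ and $\infty$, to the left end. Let
$\tilde Y$ be the solution of \eqref{eq:curve} on $I$ other than $Y_\circ$.

\begin{proposition}\label{prop:curve}
\begin{itemize}
\item[(i)] $\cD>0$ on $J$ and $\cD\ge0$ on $I$. There is exactly one zero in
$I$, which is double, so that $Y_\circ$ and $\tilde Y$ are analytic, with two
exceptions. For $q\ge q_c$ the solutions of \eqref{eq:curve} are $-aU$ and
$\cN+bW$. In the special square case they are $-aV$ and $\cN+a-aU$. In both
cases $\cD$ has two double zeros in $I$, which merge at $q=q_c$ and $q=q_0$,
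respectively.
\item[(ii)] The functions $Y_+$ on $J$, $Y_\circ$ on $I$, $Y_-$ on $J$, taken
in this order, form one continuous function. It decreases from $+\infty$ to
$-\infty$, with non-zero derivative. So does $\tilde Y$ on $I$.
\item[(iii)] For real $n$, at least two roots lie in $\bar I$. For non-real
$n$, only the fixed roots are real.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The product $UW$ is positive precisely on $(0,\infty)$ and on $I$. Each of
these intervals is parametrized by $\vartheta\in\mathbb R$ through
$U/W=e^{2\vartheta}$. From $U+W-1=(1-q)UW$ we get
\[
 \frac{|\cN+aU+bW|}{\sqrt{UW}}=\Big|\cS\cosh\vartheta+(a-b)\sinh\vartheta
 \pm\cN\sqrt{q+\sinh^2\vartheta}\,\Big|,
\]
with $+$ on $(0,\infty)$ and $-$ on $I$. So the minimum over $I$ is $\gamma$,
and the minimum over $(0,\infty)$ is larger. If $\gamma>0$, then $\cD>0$ also
where $UW\le0$. If $\gamma=0$, the quadratic $(\xi+q)(\xi+1)(\cN+aU+bW)$ has a
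zero in $I$ and equal signs at the ends of $I$. Both of its zeros are then in
$I$.

Let $\gamma>0$, and put $u=\eta/\sqrt{1+\eta^2}$. The derivative of the bracket
in \eqref{eq:gamma} is
\[
 \cS u-\cN u\big(q+(1-q)u^2\big)^{-1/2}-|a-b|.
\]
This function is strictly convex or strictly concave on $[0,1]$. It equals
$-|a-b|$ at $0$ and is positive at $1$. So it has a single, simple zero, unless
$a=b$ and $q\le q_0$. In that case $c=a(\cN+a)(1-q)$, and \eqref{eq:curve}
factorizes as stated.

(ii) At each end of $I$ exactly one solution of \eqref{eq:curve} stays bounded,
and the three pieces join along it. Both functions are continuous and run from
$+\infty$ to $-\infty$. For given $Y$, \eqref{eq:curve} is quadratic in $\xi$.
So each function takes each value once, with multiplicity one.

(iii) Let $0<s<a$ and $0<t<b$. Then $Q_n\to-\infty$ at both ends of $I$, while
$Q_n(\xi_0)\ge0$. The other $(s,t)$ follow by continuity. The last claim holds
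because $n_\pm$ are real for real $\xi$.
\end{proof}

From \eqref{eq:curve}, $Y_+(\infty)=\cN$ and $Y_-(0)=0$. Hence, by (ii),
\begin{equation}\label{eq:bounds}
 Y_+>\cN\ \text{ on }(0,\infty),\qquad
 0<Y_\circ<\cN\ \text{ on }(-\infty,-1)\cup I,\qquad Y_-<\cN\ \text{ on }J.
\end{equation}
Differentiating \eqref{eq:curve} gives
\begin{equation}\label{eq:slopes}
 Y_+'(0)=-b-\frac{s_1}q,\qquad Y_-'(0)=\frac{s_1-a}q,\qquad
 Y_+=\cN+t_1W+O(W^2)\ \text{ at }\infty .
\end{equation}

\section{The random environment}\label{sec:env}

In this section $i/\ell\to s\in[0,a)$ and $j/\ell\to t\in[0,b)$, with $s+t>0$.
We take $i=0$ if $s=0$, and $j=1$ if $t=0$.

\subsection{Principal angles}
The space $\mathbb C^{A+B}$ splits into $\min(A,B-1)$ planes and a number of
lines, all invariant under $P_1$ and $E$. In the $k$th plane, the ranges of
$P_1$ and $E$ meet at an angle $\theta_k$. The lines are of three kinds:
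\begin{itemize}
\item $(M-L+1)_+$ lines in $\ran E\cap\cH_2$;
\item $(L-M-1)_+$ lines in $\ker E\cap\cH_1$;
\item one line in $\ker E\cap\cH_2$.
\end{itemize}
We call the last line \emph{isolated}. In the special square case we also call
the lines of the first kind isolated. Put $r_k=\tan^2\theta_k$ and
$\phi(\rho)=\ell^{-1}\sum_k\rho/(\rho+r_k)$.

\begin{proposition}\label{prop:angles}
The empirical measure of the $r_k$ converges in probability to a measure
without atoms, supported on an interval $\Sigma\subset[0,\infty]$. The extreme
$r_k$ converge to the ends of $\Sigma$. If $a=b$ and $q\ge q_0$, then
$\infty\in\Sigma$. On compact subsets of the Riemann sphere minus $-\Sigma$,
whp,
\begin{equation}\label{eq:phi}
 (\rho-1)\Big[(a-\phi)(b-\phi)-\frac{q\phi^2}\rho\Big]+(1-q)\cN\phi
 =c-ab+O\Big(\frac{\log\ell}\ell\Big).
\end{equation}
On the left, $a$ and $b$ stand for $A/\ell$ and $(B-1)/\ell$.
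\end{proposition}

The proof is in App.~\ref{app:angles}. From now on we condition on a sequence
of angles with these properties. The law of $E$ is invariant under
$U(A)\times U(B)$. We may therefore fix $E$, and take $\Pi_1$ and $\Pi_2$
independent and uniformly distributed.

\subsection{Factorization}
Let $T=1+(z-1)E$ and $R=\Pi(\Pi T\Pi)^{-1}\Pi$, with the inverse taken on
$\ran\Pi$. For $\alpha=1,2$, put
\[
 g_\alpha=\ell^{-1}\Tr P_\alpha R,\qquad
 h_\alpha=\ell^{-1}\Tr P_\alpha(T-TRT).
\]
For $z<0$, the number $k$ of Prop.~\ref{prop:edge} is the number of negative
eigenvalues of $\Pi T\Pi$.

\begin{proposition}\label{prop:fact}
Let $z$ range over a compact subset of $\mathbb C\setminus\{0,1\}$ on which
$\|R\|\le K$ whp. Put $n=\fn_\ell(z)$, and form $Q_n$ with $s=i/\ell$,
$t=j/\ell$. Then whp
\begin{equation}\label{eq:fact}
 Q_n=\Lambda_+\Lambda_-,\qquad \Lambda_+=\frac nz-g_1U-g_2V,\qquad
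 \Lambda_-=z(n-\cN-b)+h_1U+h_2V,
\end{equation}
up to errors $O(\ell^{-1}\log\ell)$ in the coefficients of the quartic. With
the same accuracy, $\Lambda_+(\infty)=n-s-t-\cN$ and
$\Lambda_-(\infty)=n-s-t+a$.
\end{proposition}

The proof is in App.~\ref{app:fact}, where it is also shown that $g_\alpha$ and
$h_\alpha$ concentrate. The bound on $R$ is automatic off $(-\infty,0]$.

Pass to a subsequence along which $g_\alpha$, $h_\alpha$ and
$\ell^{-1}\sum\delta_{p_k}$ converge. We keep the notation $g_\alpha,h_\alpha$
for the limits, and call the limit measure $\varrho$. In the variable
$y=z/(z-1)$, the limit of $\fn_\ell$ is
\begin{equation}\label{eq:ny}
 \fn=\cN y+\int p\,d\varrho+\int\frac{p(1-p)}{y-1+p}\,d\varrho .
\end{equation}
For $\operatorname{Im}n>0$, the equation $\fn=n$ has a unique solution $y(n)$
in the upper half-plane, and it is analytic in $n$ \cite{Bi}. At this solution
\eqref{eq:fact} holds exactly. Let $\xi',\xi''$ be the roots belonging to
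$\Lambda_+$, which include the fixed ones. Let $\xi_1,\xi_2$ be those belonging
to $\Lambda_-$.

As $n\to\mathrm i\infty$ we have $z\to1$, and
\[
 \xi_1+q\sim\frac{q(a-s)}n,\quad \xi_2+1\sim\frac{b-t}n,\quad
 \xi'+q\sim-\frac{qs}n,\quad \xi''+1\sim-\frac tn .
\]
By Prop.~\ref{prop:curve}(iii) the moving roots cannot reach the real axis. So
for all $\operatorname{Im}n>0$, $\xi_1$ and $\xi_2$ are the two roots in the
open lower half-plane. Evaluating $\Lambda_\pm$ at $0$ and at the poles gives
\begin{gather}
 z=\frac{qn}{(n-s-t-\cN)\,\xi'\xi''}
  =\frac{(n-s-t+a)\,\xi_1\xi_2}{q(n-\cN-b)},\label{eq:z}\\
 h_1=-\frac{(n-s-t+a)(q+\xi_1)(q+\xi_2)}{q(1-q)},\qquad
 h_2=\frac{(n-s-t+a)(1+\xi_1)(1+\xi_2)}{1-q}.\label{eq:h}
\end{gather}
These formulas determine the limits, so the subsequence was not needed.

\subsection{Gaps and edges}
We call an open real interval of $n$ a \emph{gap} if all four roots are real on
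it. The roots are then analytic in $n$, since a Puiseux series that is real on
both sides of its centre is a power series. A moving root belongs to
$\Lambda_-$ exactly when its branch $n_\pm$ is decreasing there.

By \eqref{eq:z}, $y(n)$ continues analytically to the gap and is real on it. It
is increasing, because it preserves the upper half-plane. Its inverse continues
$\fn$ across the real axis with real values. By Stieltjes inversion in
\eqref{eq:ny},
\begin{equation}\label{eq:free}
 1-y(n)\notin\supp\varrho\quad\text{for $n$ in a gap with }z(n)<0 .
\end{equation}

We call $n_c\in(0,\cN+s+t)$ an \emph{edge} if the following conditions hold.
\begin{itemize}
\item $n_c=n_*(\xi_c)$ is a non-degenerate extremum of an analytic branch $n_*$
of $n_\pm$, with $\xi_c\ne0,\infty$.
\item The two other roots remain real for real $n$ near $n_c$.
\item The one of these two that belongs to $\Lambda_+$ lies in $\bar I$, and is
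either fixed or different from $\xi_c$.
\end{itemize}
Exactly one of the two merging roots belongs to $\Lambda_+$. We label it $\xi'$
and use it as a local coordinate. By \eqref{eq:z}, $z$ is analytic in $\xi'$,
and $d\log z=-d\log\xi'$ at $\xi_c$. The value $z_c$ there has the sign of
$\xi_c$. As before, $\fn$ continues analytically to $z_c$, and \eqref{eq:free}
holds at $n_c$. Moreover
\begin{equation}\label{eq:second}
 \fn'(z_c)=0,\qquad z_c^2\,\fn''(z_c)=\xi_c^2\,n_*''(\xi_c).
\end{equation}

\begin{proposition}\label{prop:centre}
Let $n_c$ be an edge, and suppose that $\|R(z_c)\|\le K$ whp. Then whp
$\fn_\ell$ has a critical point $z_\ell\to z_c$, with
$\fn_\ell(z_\ell)=n_c+O(\ell^{-1}\log\ell)$. Here $n_c$ is evaluated at
$s=i/\ell$, $t=j/\ell$.
\end{proposition}

\begin{proof}
On a small disc around $z_c$, the functions $\fn_\ell$, $g_\alpha$, $h_\alpha$
converge uniformly, by Vitali's theorem. So $\Lambda_+$ has a simple root
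$\xi(z)$ near $\xi_c$, which is univalent in $z$ and real for real $z$. Let
$\tilde n$ be the other branch. By \eqref{eq:fact}, on the boundary of the
disc,
\[
 \big(\fn_\ell(z)-n_*(\xi(z))\big)\big(\fn_\ell(z)-\tilde n(\xi(z))\big)
 =O(\ell^{-1}\log\ell).
\]
The limit of the second factor has at most an isolated zero or pole at $z_c$,
so this factor is bounded below on the boundary. By the maximum principle, the
first factor is $O(\ell^{-1}\log\ell)$ in the whole disc. Now take the extremum
over real $z$.
\end{proof}

\subsection{Outliers}
Let $\cH'$ be the orthogonal complement of the isolated lines. Let $\Pi'$ be
the projection on $\ran\Pi\cap\cH'$. Its two blocks are again uniformly
distributed.

\begin{proposition}\label{prop:count}
Whp, the spectrum of $\Pi'E\Pi'$ on $\ran\Pi'$ lies in any given neighbourhood
of $\supp\varrho$.

Let $z<0$ with $1-y\notin\supp\varrho$, and let $k'$ be the number of negative
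eigenvalues of $\Pi'T\Pi'$. Suppose that $t+h_2\neq0$. Then whp $\|R\|\le K$,
and
\[
 k=k'+\mathbf 1[t+h_2<0].
\]
In the special square case with $t>0$, one must also suppose $tz+h_2\ne0$, and
add $(M-L+1)\mathbf 1[tz+h_2<0]$ to the right side.
\end{proposition}

\begin{proof}
A family of matrices converges strongly if the normalized traces and the norms
of all polynomials in it converge, the limit trace being faithful. The pair
$(P_1,E)$ on $\cH'$ does so by Prop.~\ref{prop:angles}. Indeed, the remaining
lines of each kind are either macroscopically many, or absent, or summands of
the limiting plane with $r=\infty$.

By the theorem of Collins and Male \cite{CM}, strong convergence persists when
independent, unitarily invariant, strongly convergent matrices are adjoined. We
adjoin uniform projections $\hat\Pi_\alpha$ of $\cH'$, with the ranks of
$\Pi'_\alpha$. We may realize $\Pi'_\alpha$ as the support projection of
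$P_\alpha\hat\Pi_\alpha P_\alpha$. Since $s<a$ and $t<b$, the non-zero spectrum
of this matrix stays away from $0$. So $\Pi'_\alpha$ is a continuous function
of it, and the first claim follows.

Let $t>0$, and restore the isolated lines one at a time. Let $v$ be a unit
vector of such a line. Then $Tv=\epsilon v$, with $\epsilon=1$ or $\epsilon=z$.
Restoring $v$ enlarges the range of $\Pi'$ by a vector
$v\cos\vartheta+e\sin\vartheta$. Here $\cos^2\vartheta\to t/b$, and $e$ is a
uniform unit vector in the previous part of $\cH_2$, orthogonal to the previous
range. By concentration on the sphere, the Schur complement of the new vector
is
\[
 \epsilon\cos^2\vartheta+\langle e,(T-TRT)e\rangle\sin^2\vartheta
 =\frac{\epsilon t+h_2}b+o(1).
\]
Its sign gives the change in the number of negative eigenvalues, and the
inverse remains bounded. If $j=1$ we add a single uniform vector of $\cH_2$,
whose Schur complement is $h_2/b+o(1)$.
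\end{proof}

\section{Arctic curve and its fluctuations}\label{sec:proof}

We now prove Thm.~\ref{thm}. At an edge where $R$ is bounded,
Prop.~\ref{prop:centre} and \eqref{eq:second} allow us to apply
Prop.~\ref{prop:edge}(i) conditionally on $p$. By \eqref{eq:hole}, this gives
\eqref{eq:TW} for $G(i,j)$ provided that whp
\begin{equation}\label{eq:goal}
 k=j\ \text{ at a minimum},\qquad k=j-1\ \text{ at a maximum}.
\end{equation}
Similarly, suppose that $k$ passes from at most $j-1$ to at least $j$ at a
point $n$ inside a gap. Then Prop.~\ref{prop:edge}(ii), applied on both sides
of $n$, gives $G(i,j)/\ell\to n-t$.

The limits in the theorem are continuous in $s$ and $t$. So the finitely many
borderline values of $s$ or $t$, and the values beyond the contact points,
follow from the monotonicity of $G$.

\subsection{The empty region}
Let $s<s_1$. The function minimized in (a) equals $b$ at $\xi=0$, has negative
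slope there by \eqref{eq:slopes}, and is unbounded at $\infty$. So its infimum
is attained at some $\xi_c>0$, and $0<t_*<b$ by \eqref{eq:bounds}.

At $t=t_*$, the branch $n_+$ has the minimum $n_c=\cN+t_*$ at $\xi_c$. There
are at most two roots in $J$, so this is an edge. We have $z_c>0$. In fact
$z_c>1$, because \eqref{eq:ny} is concave for $y<0$. Thus $R$ is bounded.

The event $H(i)<j$ has the probability of $\nu_j=0$, that is, of having all $N$
particles at sites less than $N+j-1$. For $j=\ell t_*+O(\ell^{1/3})$, the
minimum of $\Psi_+$ at $t=j/\ell$ is
\[
 \cN-\frac{j/\ell-t_*}{1+\xi_c}+O(\ell^{-4/3}).
\]
So Prop.~\ref{prop:edge}(i) gives \eqref{eq:TW}.

At $(s,t)=(s_1,b)$, the equation $n_+=\cN+b$ has a double root at $0$, and
hence no other root in $J$. Therefore $t_*=b$ for $s\ge s_1$. If $s_1=0$, the
convergence $H(i)/\ell\to b$ follows from (b), which then gives $G(0,j)<N$ whp
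for every $t<b$.

\subsection{The vertical region}
Here $s=0$ and $\xi''=-q$. The branch $n_\circ$ equals $\cN+t$ at $-\infty$ and
tends to $+\infty$ at $-1$.

Let first $\gamma>0$. Then $n_\circ$ takes each value at most twice on
$(-\infty,-1)$. For $q<1$ this interval lies in $J$. For $q>1$, one root is
fixed and another lies on the branch $tV+\tilde Y$. By \eqref{eq:slopes},
$n_\circ$ therefore has an interior minimum exactly when $t<t_1$, which we
assume. This minimum $n_c$ is an edge, and $(n_c,\infty)$ is a gap. By
\eqref{eq:bounds}, $t<n_c<\cN+t$.

As $n$ runs over $[n_c,\cN+t)$, formula \eqref{eq:z} shows that $y$ runs over
$[y_c,1)$. The measure $\varrho$ has no atom at $0$, because the limiting
spectral measure of $P_2EP_2$ on $\cH_2$ has none. So \eqref{eq:free} and
Prop.~\ref{prop:count} show that $\Pi'T\Pi'$ is negative definite at these
points.

Comparing the double poles in \eqref{eq:fact} gives $g_2h_2=t(b-t)$. Also
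$n-\cN-t=\Lambda_+(\infty)=-g_2W(\xi')$. Hence
\begin{equation}\label{eq:schurb}
 t+h_2=t\,\frac{(Y-\cN-bW)(\xi')}{n-\cN-t},
\end{equation}
where $Y$ is the analytic branch that is bounded at $-1$. The numerator is
positive near $\xi'=-1$. By \eqref{eq:curve} it has no zero, since $c>0$. Thus
$tz+h_2<t+h_2<0$, and $k=j$. This is \eqref{eq:goal}.

Now let $\gamma=0$, and let $\xi_r$ be the right zero of $\cD$. To the left of
$\xi_r$, $n_\circ=\cN+t+(b-t)W$ is decreasing. To the right it is $tV-aU$,
which has a single minimum on $I$, at a point $\xi_c$. All roots are real above
that minimum. The argument above applies with $Y=-aU$, and the numerator of
\eqref{eq:schurb} is $-(\cN+aU+bW)$.
\begin{itemize}
\item If $\xi_c>\xi_r$, the numerator is positive up to the edge, and we get
\eqref{eq:goal}. This is always the case at $q=q_c$, where the two branches are
tangent at $\xi_r$.
\item If $\xi_c<\xi_r$, the numerator changes sign at $\xi_r$. So $k$ passes
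from $j-1$ to $j$ at $n=n_\circ(\xi_r)$, which is then the minimum of
$n_\circ$.
\end{itemize}

\subsection{The horizontal region}
Here $t=0$, $j=1$ and $\xi''=-1$. The branch $n_-$ takes each value at most
twice on $J$, and tends to $-\infty$ at the end $-q$. By \eqref{eq:slopes}, its
supremum $n_c$ over $J$ is reached in $[-\min(1,q),0)$ exactly when $s<a-s_1$,
which we assume. Then $0<n_c<\cN$, and $(-\infty,n_c)$ is a gap.

By \eqref{eq:z}, $y$ runs over $(0,y_c)$ as $n$ runs over $(0,n_c)$. The
measure $\varrho$ has no atom at $1$, because the limiting spectral measure of
$P_1EP_1$ has none. Therefore $k'=0$.

We have $h_2\to b$ as $n\to-\infty$. The function $h_2$ vanishes only when a
root of $\Lambda_-$ reaches $-1$. This requires that the branch bounded at $-1$
take the value $n$ there, with non-positive slope.

Suppose that $q<1$, or that $q>1$ and $n_-'(-1+0)>0$. Then $n_c$ is attained at
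an interior point and is an edge. The function $h_2$ does not vanish for
$n\le n_c$. For $q>1$ this is because of the slope. For $q<1$, the value of the
bounded branch at $-1$ exceeds $Y_\circ(-1)$, and $Y_\circ(-1)>n_c$ by
Prop.~\ref{prop:curve}(ii). So $k=0$, which is \eqref{eq:goal}.

Suppose that $q>1$ and $n_-'(-1+0)<0$, so that $n_c=n_-(-1+0)$. For $n$ near
$n_c$ there is a simple moving root near $-1$, and it belongs to $\Lambda_-$.
Moreover $Q_n<0$ at a fixed point slightly to the left of $-1$, and also near
$-q$, while $Q_n(\xi_0)\ge0$. This gives two more real roots, so $n_c$ lies
inside a gap. By \eqref{eq:h}, $h_2$ changes sign at $n_c$, and $k$ passes from
$0$ to $1$ there.

\subsection{The anti-ferroelectric region}
Let $q<1$, $0<s<a$ and $0<t<b$. On $I$, the branch $n_\circ$ runs from
$-\infty$ to $+\infty$, and the other branch runs from $+\infty$ to $-\infty$.
Suppose that $n_\circ$ is analytic at some $\xi^*\in I$, with
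$n_\circ'(\xi^*)<0$. On the diagonal $s=t$, such a point exists exactly when
$s<s_*$. We have $s_*>0$ by Prop.~\ref{prop:curve}(ii).

For $n$ near $n_\circ(\xi^*)$ all four roots lie in $I$, so we are in a gap.
Then $Q_n<0$ on $J$. By \eqref{eq:ends}, \eqref{eq:z} and \eqref{eq:h},
\begin{equation}\label{eq:signs}
 z<0,\qquad h_1<0<h_2 .
\end{equation}

We claim that $k'=i$ whp in this gap. Replace $(s,t)$ by $(us,ut)$, with
$0\le u\le1$. Since $U',V'>0$, the slope at $\xi^*$ stays negative. Let $z_u$
correspond to $n=n_\circ(\xi^*)$. It is continuous in $u$, and \eqref{eq:signs}
holds uniformly, also at $u=0$. The gap around this value of $n$ has width
bounded below. The same is true in the variable $y$, because $d\fn/dy\le\cN$.
So for each $u$, whp, the matrix $R$ formed with $\Pi'$ satisfies
$\|R(z_u)\|\le K$, with $K$ independent of $u$.

Increase $u$ by a small $\delta$, by adding uniform subspaces to the two blocks
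of $\Pi'$. The Schur complement is the compression of $T-TRT$ to the new
subspaces. By concentration on the sphere and a net of size
$e^{O(\delta\ell)}$, it is whp within $O(\sqrt\delta)$ in norm of the scalar
blocks $h_1/(a-us)$ and $h_2/(b-ut)$. By \eqref{eq:signs}, the number of
negative eigenvalues grows by exactly the dimension added in $\cH_1$. For small
$\delta$, the points $z_u$ and $z_{u+\delta}$ lie in the same gap at
$u+\delta$. Starting from $u=0$, finitely many steps prove the claim.

Assume that we are not in the special square case. Then $k=i$, by
Prop.~\ref{prop:count} and \eqref{eq:signs}. The branch $n_\circ$ takes each
value at most three times. So the two ends of each maximal interval of decrease
give edges. For $j=i$ and $j=i+1$ we obtain \eqref{eq:goal}.

There is only one interval of decrease. Indeed, two of them would give two gaps
with the same $k'$, and hence with no mass of $\varrho$ between them. But
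$d\fn/dy$ is strictly concave on each interval free of $\supp\varrho$, so it is
positive on a single subinterval.

In the special square case the two analytic branches are
\[
 n^{(1)}=sU+(t-a)V,\qquad n^{(2)}=\cN+a+(s-a)U+tV .
\]
On $I$, the first has a single minimum and the second a single maximum. The gap
is the interval between these two values. Let $\xi_l$ be the left zero of
$\cD$. Then $n_\circ=n^{(2)}$ to the left of $\xi_l$, and $n_\circ=n^{(1)}$ to
the right. For $s=t<s_*$, the local minimum of $n_\circ$ is that of $n^{(1)}$.
Its local maximum is at $\xi_l$ or at the maximum point of $n^{(2)}$, whichever
comes first.

Let $\xi_1$ be the left root of $n^{(1)}=n$, and let $\zeta<\xi_2$ be the roots
of $n^{(2)}=n$. Evaluating $n-n^{(2)}$ at $0$ and at its pole $-1$ gives
\[
 \frac{t}{q(n-\cN-a)}=\frac{(1+\zeta)(1+\xi_2)}{(q-1)\,\zeta\xi_2}.
\]
Together with \eqref{eq:z} and \eqref{eq:h}, this yields
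\[
 tz+h_2=\frac{(n-s-t+a)(1+\xi_2)}{1-q}\cdot\frac{\zeta-\xi_1}{\zeta}.
\]
At the lower edge $\zeta<\xi_l<\xi_1$, so $tz+h_2>0$. As $n$ increases, $\zeta$
increases and $\xi_1$ decreases, and they can meet only at $\xi_l$. Hence $k=i$
up to the local maximum of $n_\circ$. If this maximum is smooth, it is an edge
and \eqref{eq:goal} holds. If it is the corner $\xi_l$, then $k$ jumps there by
$M-L+1\ge1$. This gives the limit of $G(i,i+1)/\ell$.

It remains to bound $s_*$. If $a=b$, the function
$aU+aV+Y_\circ=\cN+a-\tilde Y$ is increasing, so $s_*\le a$. Let $a\neq b$. The
matrix $C$ has at least $i+j-A-1$ eigenvalues $1$, and at least $i+j-B+1$
eigenvalues $0$. So $k=i$ forces $t\le a$ and $s\le b$ at every $(s,t)$ where
$n_\circ$ decreases somewhere. The set of such $(s,t)$ is preserved when $s$ or
$t$ is lowered. It follows that $s_*\le\min(a,b)$.

Finally, on the diagonal $n_\circ'\ge-(s_*-s)(U'+V')$. So the two extremal
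values merge as $s\uparrow s_*$. This completes the proof of Thm.~\ref{thm}.
\qed

\appendix

\section{Proof of Proposition \ref{prop:angles}}\label{app:angles}

In this appendix $a,b,\cN$ stand for $A/\ell$, $(B-1)/\ell$, $N/\ell$. This
changes $c$ by $O(1/\ell)$.

Write $X=D^{1/2}X_0$, and let $\tau_k$ be the squared cosines of the angles
between $\ran X_0$ and $\cH_1$. Then $r_k=q(1-\tau_k)/\tau_k$. For Gaussian
$X_0$, the $\tau_k$ form a Jacobi ensemble. The factor $\det(X^*X)^N$ modifies
its weight, and the joint density on $[0,1]$ is proportional to
\[
 \prod_{k<l}(\tau_k-\tau_l)^2\prod_k(1-\tau_k)\,\mathsf w(\tau_k),\qquad
 \mathsf w(\tau)=\tau^{|B-1-A|}\big(q+(1-q)\tau\big)^N .
\]
The potential $-\log\mathsf w$ is strictly convex. We use the equilibrium
measure of $\mathsf w$, see \cite{ST}, normalized to have mass $\min(a,b)$.

\subsection*{The equilibrium measure}
Let $q\le q_c$, and let $\eta$ be the minimizer in \eqref{eq:gamma}. Put
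$\alpha=\cS/\sqrt{1+\eta^2}$ and $\beta=\cN/\sqrt{q+\eta^2}$. Minimality gives
\[
 \eta(\alpha-\beta)=|a-b|,\qquad \alpha\ge\beta,\qquad \alpha-q\beta=\gamma .
\]
Define $\phi_0$ by
\[
 \frac{2\phi_0}{\rho}=\frac{\cS}{\rho-q}-\frac{\cN}{\rho-1}
 -\sqrt{\frac{q+\eta^2\rho}{\rho}}
 \Big(\frac\alpha{\rho-q}-\frac\beta{\rho-1}\Big).
\]
The poles cancel, and $\phi_0(\infty)=\min(a,b)$. So $\phi_0/\rho$ is the
integral of $1/(\rho+r)$ against the non-negative density
\[
 \frac1{2\pi}\sqrt{\frac{q-\eta^2r}{r}}\;
 \frac{(\alpha-\beta)r+\gamma}{(r+q)(r+1)},\qquad 0<r<q/\eta^2 .
\]
On the cut, the two boundary values of $\phi_0/\rho$ add up to
$\cS/(\rho-q)-\cN/(\rho-1)$. This is the Euler--Lagrange equation. By convexity
of the potential, we have found the equilibrium measure. Its density in $\tau$
is at most $K/\sqrt{\tau(1-\tau)}$. Its support contains $r=\infty$ when
$\eta=0$, that is, when $a=b$ and $q\ge q_0$.

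At $q=q_c$ the density vanishes at $\tau=1$, so the constraint $\tau\le1$ is
inactive. Up to a constant factor, $\mathsf w$ depends on $q$ only through
$(1-1/q)\tau$. Hence for $q>q_c$ the equilibrium measure is a contracted copy
of the one at $q_c$.

In all cases, substitute $\phi_0$ in the left side of \eqref{eq:phi}. The
result has no jump across the cut, by the Euler--Lagrange equation, and it is
bounded. So it is constant. Its value at $\rho=0$ is
$-ab+q\lim\phi_0^2/\rho=c-ab$.

\subsection*{The error term}
Let $u(\tau)$ be $\ell$ times the integral of $\log|\tau-\cdot|$ against the
equilibrium measure. Then $2u+\log\mathsf w\le\lambda_0$ on $[0,1]$, for a
constant $\lambda_0$, with equality exactly on the support.

Cut the support into $m=\min(A,B-1)$ cells of equal mass, and let $P_0$ be a
monic polynomial with one zero in each cell. Compare each factor of $P_0$ with
the average over the next cell, moving away from $\tau$. The three cells
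nearest to $\tau$ cost $O(\log\ell)$, by the bound on the density. So
$\log|P_0|\le u+K\log\ell$ on $[0,1]$. The squared norm $\mathsf h_m$ of the
monic orthogonal polynomial is therefore at most $\ell^Ke^{\lambda_0}$.

For $P(\tau)=\prod_k(\tau-\tau_k)$ one has
\[
 \EE\int_0^1|P|^2(1-\tau)\mathsf w\,d\tau=(m+1)\mathsf h_m .
\]
A non-negative polynomial of degree $O(\ell)$ on $[0,1]$ is bounded by $\ell^K$
times its integral against $1-\tau$. Hence whp
$|P|^2\mathsf w\le\ell^Ke^{\lambda_0}$ on $[0,1]$. By the maximum principle,
$\log|P|\le u+K\log\ell$ in the whole plane.

Apply the last two inequalities to the orthonormal polynomials of degree less
than $m$, in their extremal combination for the Christoffel function. They
bound the one-point density by $\ell^Ke^{2u+\log\mathsf w-\lambda_0}$. So whp
no $\tau_k$ lies at a fixed distance from the support.

The function $K\log\ell+u-\log|P|$ is then non-negative and harmonic outside a
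neighbourhood of the support, and equals $K\log\ell$ at infinity. Harnack's
inequality gives $\log|P|-u=O(\log\ell)$ there. By Cauchy's formula,
$\phi-\phi_0=O(\ell^{-1}\log\ell)$, and the empirical measure converges. This
proves \eqref{eq:phi}. Near $\rho=0$ and $\rho=\infty$, when these points are
off the support, the estimate extends by the maximum principle. \qed

\section{Proof of Proposition \ref{prop:fact}}\label{app:fact}

Write $\Pi$ as a rotation of a fixed projection by a Haar element of
$U(A)\times U(B)$. A function on this group that is $1$-Lipschitz in the
Hilbert--Schmidt norm deviates from its mean by $x$ with probability at most
$2e^{-\kappa\ell x^2}$ \cite{MM}.

The distance from a given set to the spectrum of $C$ is Lipschitz. So
$\|R\|\le2K$ outside an event of probability $e^{-\kappa\ell}$. In all averages
we replace $R=(1-C+zC)^{-1}$ by a smooth bounded function of $C$ that agrees
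with it off this event. The resulting errors are exponentially small.

For $\|Z\|\le1$, the function $\Tr ZR$ is $O(\sqrt\ell)$-Lipschitz, so it has
sub-Gaussian fluctuations of order one. We may thus replace $g_\alpha$ and
$h_\alpha$ by their means, uniformly in $z$, at the cost of
$O(\ell^{-1}\log\ell)$. Below, $\simeq$ denotes equality up to such errors.

Under the rotation generated by a block-diagonal matrix $Z$, the variation of
$R$ is $(1-RT)ZR-RZ(1-TR)$. Its mean vanishes. Take for $Z$ the matrix unit
$e_{kl}$ of $\cH_1$, take row $k$, and sum over $k$. Since $\Tr P_1RT=i$, we
obtain the Schwinger--Dyson equation
\[
 (A-i)\,\EE\,P_1R=\EE\big[\Tr(P_1R)\,P_1(1-TR)\big].
\]
The same holds in $\cH_2$. Put $\omega_1=g_1/(a-s)$, $\omega_2=g_2/(b-t)$ and
$\omega=\omega_1P_1+\omega_2P_2$. Then $(1+\omega T)\EE R=\omega+O(1/\ell)$ in
norm, and so
\begin{equation}\label{eq:sub}
 (1+\omega T)^{-1}=1-(\EE R)\,T+O(1/\ell).
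\end{equation}
In particular this inverse is bounded.

On the $k$th plane, the determinant of $1+\omega T$ is
\[
 (1+\omega_1z)(1+\omega_2)\cos^2\theta_k
 +(1+\omega_1)(1+\omega_2z)\sin^2\theta_k,
\]
and it is bounded away from zero. Hence
\[
 \rho=\frac{(1+\omega_1z)(1+\omega_2)}{(1+\omega_1)(1+\omega_2z)}
\]
stays away from $-\Sigma$ on the Riemann sphere. With $\phi=\phi(\rho)$, put
\[
 x_1=\frac{a-\phi}{1+\omega_1},\quad x_2=\frac{\phi}{1+\omega_1z},\quad
 x_3=\frac{\phi}{1+\omega_2},\quad x_4=\frac{b-\phi}{1+\omega_2z}.
\]
These quantities are bounded, because in each plane the denominator cancels.
Equation \eqref{eq:phi} becomes
\begin{equation}\label{eq:phix}
 (z-1)(\omega_1-\omega_2)(x_1x_4-qx_2x_3)+(1-q)\cN\phi\simeq c-ab .
\end{equation}

Take the block traces of \eqref{eq:sub}, and of $T$ times \eqref{eq:sub}. They
give
\[
 a-s\simeq x_1+x_2,\quad b-t\simeq x_3+x_4,\quad
 h_1\simeq x_1+zx_2,\quad h_2\simeq x_3+zx_4 .
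\]
It follows that $s\simeq\omega_1h_1$ and $t\simeq\omega_2h_2$. Thus
$g_1h_1\simeq s(a-s)$ and $g_2h_2\simeq t(b-t)$.

Since $\Tr TR=i+j$, we have $n\simeq\frac z{z-1}(\cN+s+t-g_1-g_2)$. Therefore
\begin{equation}\label{eq:nx}
 \begin{aligned}
 \tfrac{z-1}z\,n&\simeq\cN+(z-1)(\omega_1x_2+\omega_2x_4),\\
 (z-1)(n-\cN-b)&\simeq\cN-(z-1)(x_2+x_4).
 \end{aligned}
\end{equation}
The stated values of $\Lambda_\pm(\infty)$ follow.

So $Q_n$ and $\Lambda_+\Lambda_-$ agree at $0$ and at $\infty$, and have the
same double poles. Their difference is $\simeq\varepsilon UW$ for a constant
$\varepsilon$. Differentiating at $\xi=0$ gives
\begin{align*}
 \varepsilon&\simeq c-n\big[h_1/z+s+q(h_2/z-b+t)\big]\\
 &\qquad+(n-\cN-b)\big[zg_1+a-s+q(zg_2-t)\big]\\
 &\simeq c-a(\cN+b)+(x_1+qx_3)\tfrac{z-1}z\,n
 +(\omega_1x_1+q\omega_2x_3)(z-1)(n-\cN-b)\\
 &\simeq c-ab-(1-q)\cN\phi-(z-1)(\omega_1-\omega_2)(x_1x_4-qx_2x_3).
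\end{align*}
The last step uses \eqref{eq:nx}. By \eqref{eq:phix}, $\varepsilon\simeq0$.
\qed

\section{Proof of Proposition \ref{prop:edge}}\label{app:edge}

\subsection*{A Fredholm determinant}
By continuity we may assume $0<p_k<1$. Let $z_1,\dots,z_d$ be the negative
zeros of $F$ if we count holes, and the $N$ zeros at $1$ if we count particles.
We first treat them as distinct.

By the Weyl and Jacobi--Trudi formulas, the positions $x_1,\dots,x_d$ of the
counted points have law proportional to $\det[z_k^{x_l}]\det[\psi_k(x_l)]$.
Here $\psi_k(x)$ is the coefficient of $z^x$ in $F(z)/\big((z-z_k)F'(z_k)\big)$.
These two families are biorthogonal. So for $|\vartheta|=1$,
\[
 \EE\,\vartheta^{\#(m)}=\det\Big[\delta_{kl}
 +(\vartheta-1)\sum_{x<m}\psi_k(x)z_l^x\Big].
\]
Put $f=F/z^m$, and let $\Gamma$ be a simple contour around $0$ through
$z_\ell$. Summing the geometric series,
\[
 \sum_{x<m}\psi_k(x)z_l^x=\delta_{kl}\mathbf 1[z_k\text{ inside }\Gamma]
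 -\frac{(z_l/z_k)^m}{f'(z_k)}\oint_\Gamma\frac{dz}{2\pi\mathrm i}
 \frac{f(z)}{(z-z_k)(z-z_l)} .
\]
Using $\det(1-XY)=\det(1-YX)$, we get
\begin{equation}\label{eq:fred}
 \EE\,\vartheta^{\#(m)-k}=\det(1-\mathcal K)_{L^2(\Gamma)},\qquad
 \mathcal K(z,z')=\oint\frac{dw}{2\pi\mathrm i}
 \frac{e(w)\,f(z)}{f(w)(z-w)(z'-w)} .
\end{equation}
The measure on $\Gamma$ is $dz/2\pi\mathrm i$. The $w$-contour surrounds
$z_1,\dots,z_d$ and avoids $\Gamma$. It has an inner part, on which
$e=1-\vartheta^{-1}$, and an outer part, on which $e=\vartheta-1$. In this form
the identity also holds for multiple zeros.

\subsection*{Contours}
Let $S(z)=\log|F(z)|-\ell\fn_\ell(z_\ell)\log|z|$, normalized by
$S(z_\ell)=0$. All zeros of $F$ are real. So on every circle centred at $0$,
$S$ is a concave function of $\cos\arg z$. The factor $(z-1)^N$ makes it
strictly concave. In both cases (i) and (ii), $S$ therefore decreases along the
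circle $|z|=|z_\ell|$ away from $z_\ell$. It is at most $-\kappa\ell$ outside
any fixed neighbourhood of $z_\ell$.

Put $\zeta=\log(z/z_\ell)$, and fix a small $\delta$. Consider case (i) with
the sign $+$. Then
\[
 S=\ell\operatorname{Re}\big[(\sigma^3+o(1))\zeta^3/3+O(\zeta^4)\big].
\]
Let $\Gamma$ leave $z_\ell$ along the rays $\arg\zeta=\pm\pi/3$, up to
$\operatorname{Re}\zeta=\delta/2$. It then returns to the circle at constant
$\operatorname{Im}\zeta$, and follows the circle. On the returning pieces $S$
is smaller than on the circle.

The inner $w$-contour starts at $\zeta=-\ell^{-1/3}$ and runs in the directions
$\pm2\pi/3$ up to $\operatorname{Re}\zeta=-\delta$. The outer one starts at
$\zeta=\delta$. At these points with $|\operatorname{Re}\zeta|=\delta$ we have
$S\ge\kappa\ell$. From there, each contour moves along its circle to the point
where $S$ is largest. It then follows the maximum points of the successive
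circles, to $0$ or to $\infty$. Both contours are symmetric under conjugation.

The maximum points form a continuous curve, by strict concavity, and this curve
avoids the zeros of $F$. It lies on the algebraic curve
$\operatorname{Im}(wF'\bar F)=0$, of degree $O(\ell)$. So its spherical length
is $O(\ell)$, by Crofton's formula. By the three circles theorem,
$S\ge\kappa\ell\,|\operatorname{Re}\zeta|/\delta$ along it. This bound
dominates the factor $w^{O(\ell^{1/3})}$ that comes from
$m-\ell\fn_\ell(z_\ell)$.

The inner contour surrounds the real segment between $0$ and $z_\ell$. The
outer one surrounds the rest of that half-line. So together they surround
exactly $z_1,\dots,z_d$.

\subsection*{The limit}
The outer contour contributes an exponentially small amount. So do all parts of
the other two contours away from $z_\ell$. Rescale $\zeta$ by
$\sigma\ell^{1/3}$. The kernel then converges pointwise to
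\[
 (1-\vartheta^{-1})\int\frac{dw}{2\pi\mathrm i}\,
 \frac{e^{z^3/3-rz-w^3/3+rw}}{(z-w)(z'-w)},
\]
and is bounded by $Ke^{-\kappa|z|^3}$. By Hadamard's inequality, the
determinants in \eqref{eq:fred} converge.

Write $(z-w)^{-1}=\int_0^\infty e^{-x(z-w)}dx$. This identifies the limit with
$\det\big(1-(1-\vartheta^{-1})K_{\mathrm{Airy}}\big)_{L^2(r,\infty)}$. So
$k-\#(m)$ converges in law to the number of points of the Airy process in
$(r,\infty)$. This number vanishes with probability $\TW(r)$.

For the sign $-$, exchange the inner and outer sides. The same limit then holds
for $\#(m)-k$.

In case (ii), take for $\Gamma$ the circle itself. Start the two $w$-contours
at $\zeta=\pm\delta$, where $S\ge\kappa\ell$. The kernel is exponentially
small, so $\EE\,\vartheta^{\#(m)-k}\to1$. \qed

\end{document}
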